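\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,cite}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2.7cm,bottom=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Singular sets of nonlocal super-solutions]{Singular sets of unbounded super-solutions to nonlocal doubly nonlinear parabolic equations}
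\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the singular sets of nonnegative unbounded super-solutions to equations with measurable kernels modeled on
\[
(u^q)_t+\operatorname{P.V.}\int_{\R^N}\frac{|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))}{|x-y|^{N+sp}}\,dy=0,\qquad m:=\frac{p-1}{q}>\frac{N-sp}{N}.
\]
The singular set is a union of whole time slices if $m>1$, and is empty if $\frac{N}{N+sp}\le m\le1$. In the remaining range we give a necessary and sufficient condition for a compact set to carry a standing singularity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main Results}

We study nonnegative, possibly unbounded, super-solutions of
\begin{equation}\label{eq}
(u^q)_t+\cL u=0\quad\text{in }\Omega_T:=\Omega\times(0,T),\qquad p>1,\quad q>0,
\end{equation}
with $\Omega\subset\R^N$ open and bounded, $T<\infty$, and
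\begin{equation}\label{op}
\cL u(x,t)=\operatorname{P.V.}\int_{\R^N}K(x,y,t)|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))\,dy.
\end{equation}
The kernel is only assumed to be measurable and to obey
\begin{equation}\label{ker}
K_1|x-y|^{-N-sp}\le K(x,y,t)=K(y,x,t)\le K_2|x-y|^{-N-sp},
\end{equation}
where $0<K_1\le K_2$, $0<s<1$ and $sp<N$. By the \emph{data} we mean $N,s,p,q,K_1,K_2$. Constants denoted by $\gamma$ and $c$ are positive, are determined by the data and by auxiliary exponents fixed along the way, and need not be the same at each occurrence. Put
\[
m:=\frac{p-1}{q},\qquad m_c:=\frac{N-sp}{N},\qquad m_1:=\frac{N}{N+sp},\qquad\text{so that }m_c<m_1<1.
\]

We call $u:\R^N\times(0,T)\to[0,\infty]$ a \emph{generalized super-solution} if all truncations $\min\{u,k\}$ are weak super-solutions and $u$ is not identically infinite in any open part of $\Omega_T$; see Definition~\ref{def}. No integrability and no tail condition is imposed on $u$. We write $u_*$ for the essential lower limit of $u$. The \emph{singular set} of $u$ is
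\[
\Sigma(u):=\big\{(x,t)\in\Omega_T:\ u^{\max\{q,\,p-1\}}\text{ is integrable in no neighborhood of }(x,t)\big\}.
\]
For $E\subset\Omega_T$ let $E_t:=\{x:(x,t)\in E\}$. For a compact set $S\subset\R^N$ and $m<1$ define
\begin{equation}\label{CS}
\cC(S):=\sup_{\mu}\int_{\{\dist(x,S)<1\}}\bigg(\int_S\frac{d\mu(y)}{|x-y|^{N+sp}}\bigg)^m dx,\qquad \cC(\emptyset):=0,
\end{equation}
where $\mu$ runs over the probability measures on $S$.

\begin{theorem}\label{th1}
Let $m>m_c$ and let $u$ be a generalized super-solution to \eqref{eq}--\eqref{ker}.
\begin{enumerate}
\item[(a)] Every point of $\Omega_T\setminus\Sigma(u)$ lies in an open cylinder $B\times I$ in which $(u^q)_t+\cL u$ is a well-defined nonnegative Radon measure, and
\[
u^q\in L^\infty(I;L^1(B)),\qquad u\in L^\sigma(B\times I)\quad\text{for all }0<\sigma<p-1+\frac{spq}{N}.
\]
\item[(b)] If $m>1$, then $\Sigma(u)=\Omega\times\cT$ with $\cT$ relatively closed and nowhere dense in $(0,T)$, and
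\begin{equation}\label{slow}
u_*(x,t)\ge c\Big(\frac{\dist(x,\partial\Omega)^{sp}}{t-t_0}\Big)^{\frac1{p-1-q}},\qquad x\in\Omega,\quad t_0\in\cT,\quad t_0<t<T.
\end{equation}
\item[(c)] If $m_1\le m\le1$, then $\Sigma(u)=\emptyset$.
\item[(d)] If $m<m_1$, then the slices $\Sigma(u)_t$ are nondecreasing in $t$, and $\cC(S)<\infty$ for every compact subset $S$ of a slice. Moreover, if $(x_0,t_0)\in\Sigma(u)$ and $B_{5r}(x_0)\subset\Omega$, then
\begin{equation}\label{fast}
u_*(x,t)\ge c\Big(\frac{t-t_0}{r^{sp}}\Big)^{\frac1{q+1-p}},\qquad |x-x_0|\le r,\quad t_0<t<T.
\end{equation}
\end{enumerate}
\end{theorem}

The restrictions on $\Sigma(u)$ in (b) and (d) are also sufficient.

\begin{theorem}\label{th2}
\begin{enumerate}
\item[(a)] Let $m>1$. For every relatively closed, nowhere dense $\cT\subset(0,T)$ there is a generalized super-solution with $\Sigma(u)=\Omega\times\cT$.
\item[(b)] Let $m_c<m<m_1$, let $K$ be independent of $t$, and let $E\subset\Omega_T$ be relatively closed with compact slices. Then $E=\Sigma(u)$ for some generalized super-solution $u$ if and only if $E_t$ is nondecreasing in $t$ and $\cC(E_t)<\infty$ for every $t$. If such an $E$ has the form $S\times[t_0,T)$, one can take
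\[
u(x,t)=(t-t_0)_+^{\frac1{q+1-p}}\,V(x),
\]
and this function is a locally bounded weak solution in $\Omega_T\setminus E$.
\end{enumerate}
\end{theorem}

The condition $\cC(S)<\infty$ can be tested on the volumes of the neighborhoods of $S$. For $m<1$ set
\[
\beta:=\frac{spm}{1-m},\qquad S_r:=\{x:\dist(x,S)<r\},\qquad A(r):=r^{-\beta}|S_r|,
\]
and note that $\beta<N$ exactly when $m<m_1$.

\begin{corollary}\label{cor}
Let $m_c<m<m_1$ and let $S$ be compact. Then
\begin{equation}\label{mink}
\int_0^1A(r)^{1-m}\frac{dr}{r}<\infty\quad\Longrightarrow\quad\cC(S)<\infty\quad\Longrightarrow\quad\int_0^1A(r)\frac{dr}{r}<\infty.
\end{equation}
The first implication is an equivalence if $S$ carries a probability measure $\mu$ for which $\mu(B_r(y))\,r^{-N}|S_r|$ is bounded away from zero for $y\in S$ and $0<r<1$.
\end{corollary}

\begin{remark}
Thus $S$ carries a standing singularity if its upper Minkowski dimension is less than $N-\beta$, and does not if it is larger. A closed smooth submanifold of dimension $n$ carries one if and only if $n<N-\beta$. At the critical dimension, take the uniform Cantor set whose $j$-th generation consists of $2^{Nj}$ cubes of side $l_j$, with $l_j^{N-\beta}=2^{-Nj}j^{-\lambda}$ and $\lambda>0$. Here $A(r)$ is comparable to $|\log r|^{-\lambda}$ for small $r$, so $\cC(S)<\infty$ if and only if $\lambda>\frac1{1-m}$. On the other hand, the $(p-1)$-th power of the lower bound \eqref{fast}, with $r=\dist(x,S)$, is integrable as soon as $\lambda>1$. Integrability of that bound is therefore not the right criterion.
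\end{remark}

The proofs rest on two estimates. The first holds for all $m>0$ and bounds $u$ from below by the weighted integral
\[
\cI(x,r,t):=\int_{\R^N}\frac{u^{p-1}(y,t)}{(r+|x-y|)^{N+sp}}\,dy.
\]

\begin{proposition}\label{pr1}
There are $\delta,c\in(0,1)$, depending only on the data, with the following property. Let $u$ be a generalized super-solution, $B_{4r}(x)\subset\Omega$ and $0<t_1<t<T$. If a number $J>0$ satisfies
\begin{equation}\label{hyp}
J<\int_{t_1}^t\cI(x,r,\tau)\,d\tau\qquad\text{and}\qquad J^{m-1}(t-t_1)<\delta r^{sp},
\end{equation}
then $u_*^q(x,t)\ge cJ$.
\end{proposition}

The second says that a large mass, however concentrated, spreads over a ball of fixed size.

\begin{proposition}\label{pr2}
Let $m_c<m<1$, and fix $\theta\in(m,1)$ with $\theta sp>N(1-m)$. There is $\bar C>1$, depending only on the data and $\theta$, with the following property. Let $u$ be a generalized super-solution, $B_{3r}(x_0)\subset\Omega$, $\tau>0$ and $z:=(\tau/r^{sp})^{1/(1-m)}$. Then for all $t,t'\in(0,T)$ outside a null set, with $\tau<t'-t<4\tau$,
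\[
\fint_{B_{r/2}(x_0)}u^{q\theta}(x,t)\,dx>\bar Cz^\theta\qquad\Longrightarrow\qquad\fint_{B_{2r}(x_0)}u^{p-1}(x,t')\,dx\ge\frac{z^m}{\bar C}.
\]
\end{proposition}

\subsection{Novelty and significance}

For the second order equation
\[
(u^q)_t-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0,
\]
unbounded super-solutions are known as supercaloric functions, and they have been classified when $q=1$ or $p=2$. In the slow-diffusion range, Kuusi, Lindqvist and Parviainen \cite{KLP} proved for $q=1$ that such a function either is as integrable as the Barenblatt solution or blows up on a time slice. See also \cite{KL}, and \cite{KLLP} for the porous medium equation. In the supercritical fast-diffusion range the corresponding dichotomy is due to Giri, Kinnunen and Moring \cite{GKM} and to Moring and Scheven \cite{MS}. There the exceptional class is never empty, since it contains the infinite point source solution. For the fast diffusion equation, Chasseigne and V\'azquez \cite{ChaV} showed that standing singularities of this kind can be prescribed on an arbitrary closed set.

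For nonlocal operators, the stationary theory of superharmonic functions was developed by Korvenp\"a\"a, Kuusi and Palatucci \cite{KKP}. Parabolic Harnack inequalities with measurable kernels were proved in the linear case by Kassmann and Weidner \cite{KW} and Liao and Weidner \cite{LW}, and for $q=1$, $p>2$ by Liao \cite{Liao} and Prasad \cite{Pra}. Savchenko, Skrypnik and Yevgenieva treated $m>1$ in \cite{SSY1} and $m_1<m<1$ in \cite{SSY2}. All these parabolic results concern functions of locally finite energy with integrable tails.

Nonlocal singular solutions are known in particular cases. For the fractional porous medium and fractional $p$-Laplace equations, V\'azquez \cite{Vaz14,Vaz21} constructed the fundamental solutions and the very singular solution, which has one standing singular point. He found that in the supercritical range the latter exists only for $m<m_1$. The profile of a separable solution satisfies an elliptic equation with absorption. For the fractional Laplacian this equation was studied by Chen and V\'eron \cite{CheV} with a point singularity, and by Chen, Felmer and Quaas \cite{CFQ} with blow-up on a smooth hypersurface. Radon measures as initial data for fractional fast diffusion are treated by Ruiz-Cases \cite{Ruiz}.

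To our knowledge, no classification of unbounded super-solutions was available for nonlinear nonlocal parabolic equations, and Theorems \ref{th1} and \ref{th2} are new even for the two model equations. Two features have no local analogue. The exceptional class disappears in the whole interval $m_1\le m\le1$, and below $m_1$ the singular set is subject to the size condition \eqref{CS}. The exponent in Theorem~\ref{th1}(a) cannot be raised: the fundamental solutions of \cite{Vaz14,Vaz21} have the form $u^q=t^{-\alpha}F(xt^{-\alpha/N})$ with $\alpha=N/(N(m-1)+sp)$, so $u^{p-1+spq/N}$ is not integrable near the source.

Several ideas in the proofs come from earlier work. The cross term in the nonlocal energy estimate was exploited by Caffarelli, Chan and Vasseur \cite{CCV}, and time-dependent truncation levels go back to \cite{KW}. Extracting the integral $\cI$ from the cross term is the method of \cite{LW,Liao,SSY1}. With a waiting time, lower bounds like Proposition~\ref{pr1} are in \cite[Proposition 1.1]{SSY1} for $m>1$ and in \cite[Proposition 1.1]{SSY2} for $m_1<m<1$. We need the bound below $m_1$ and with no waiting time, because it is applied at infinitely many scales at once. We obtain it by letting the level grow at the rate $\cI$. Proposition~\ref{pr2} takes the place of the weak Harnack inequality of Gianazza, Liao and Lukkari \cite{GLL} used in the local theory, and its proof uses high powers of cutoff functions as in Herrero and Pierre \cite{HP}. Together, the two propositions lead to a sublinear integral inequality near the singular set. The passage from such an inequality to a weighted norm inequality is due to Cao and Verbitsky \cite{CaoV} and Quinn and Verbitsky \cite{QV}.

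We do not classify the singular sets for $m\le m_c$. In the local theory, supercaloric functions are defined by comparison with solutions, and their truncations are then shown to be weak super-solutions. We take the latter property as the definition, and we neither use nor prove a parabolic comparison principle.

\subsection{Structure of the paper}
Definitions, energy estimates and some properties of $\cC(S)$ are collected in Section~\ref{s2}. Propositions \ref{pr1} and \ref{pr2} are proved in Sections \ref{s3} and \ref{s4}. We deduce Theorem~\ref{th1} in Section~\ref{s5}, construct the super-solutions of Theorem~\ref{th2} in Section~\ref{s6}, and prove Corollary~\ref{cor} in Section~\ref{s7}.

\section{Auxiliary Propositions}\label{s2}

\subsection{Definitions and Notations}

\subsubsection{Function Spaces}
For a ball $B$ we write
\[
[v]_B^p:=\iint_{B\times B}\frac{|v(x)-v(y)|^p}{|x-y|^{N+sp}}\,dx\,dy,\qquad\chi:=\frac{N}{N-sp}.
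\]
The fractional Sobolev inequality \cite[Theorem 6.7]{DPV} states that
\begin{equation}\label{sob}
\|v\|^p_{L^{p\chi}(B)}\le C\big([v]_B^p+\|v\|_{L^p(B)}^p\big),
\end{equation}
and $C$ depends only on $N,s,p$ if the radius of $B$ lies in $[1,2]$. Also, $W^{s,p}(B)$ embeds compactly in $L^p(B)$ \cite[Theorem 7.1]{DPV}.

\subsubsection{Notion of Super-solution}
By the symmetry of $K$, the form associated with $\cL$ is
\[
\cE_t(u,\varphi):=\iint_{\{u(x)>u(y)\}}K(x,y,t)\,(u(x)-u(y))^{p-1}(\varphi(x)-\varphi(y))\,dx\,dy.
\]

\begin{definition}\label{def}
A nonnegative $u\in L^\infty(\R^N\times(0,T))\cap L^p_{loc}(0,T;W^{s,p}_{loc}(\Omega))$ is a \emph{bounded super-solution} if
\begin{equation}\label{weak}
-\iint_{\Omega_T}u^q\varphi_t\,dx\,dt+\int_0^T\cE_t(u,\varphi)\,dt\ge0\qquad\text{for all }0\le\varphi\in C_0^\infty(\Omega_T).
\end{equation}
A measurable $u:\R^N\times(0,T)\to[0,\infty]$ is a \emph{generalized super-solution} if $\min\{u,k\}$ is a bounded super-solution for every $k>0$, and there is no nonempty open subset of $\Omega_T$ in which $u=\infty$ a.e.
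\end{definition}

The distribution $(u^q)_t+\cL u$ is given by the left-hand side of \eqref{weak} whenever the integrals converge absolutely, and $u$ is a weak solution where this distribution vanishes. The function $u_*$ is lower semicontinuous, and $u_*\le u$ a.e. Hence $u_*$ is finite on a dense subset of $\Omega_T$.

Differential inequalities in $t$ are understood in the sense of distributions, and are integrated between Lebesgue points. The class of equations \eqref{eq}--\eqref{ker} is invariant under
\begin{equation}\label{scale}
u\ \longmapsto\ z^{-1/q}\,u(x_0+rx,\ t_0+z^{1-m}r^{sp}t),\qquad r,z>0.
\end{equation}

\subsection{Algebraic Lemma}

\begin{lemma}\label{alg}
Let $\xi,\eta\in[0,1]$, $A>B\ge0$, $a>0$ and $b\ge1$. Then
\begin{align}
(A-B)^{p-1}(B^{-a}\eta^p-A^{-a}\xi^p)&\ge\frac a2\,\frac{(A-B)^p}{A^{1+a}}\,\eta^p-\gamma A^{p-1-a}(\xi-\eta)_+^p&&\text{if }B>0,\label{a1}\\
(A-B)^{p-1}(B\xi^p-A\eta^p)&\le\min\big\{\gamma A^p|\xi-\eta|^p,\ A^{p-1}B\xi^p\big\},\label{a2}\\
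(A-B)^{p-1}(A\xi^{bp}-B\eta^{bp})&\ge\tfrac12(A-B)^p\xi^{bp}-\gamma A^p\xi^{(b-1)p}|\xi-\eta|^p&&\text{if }\eta\le2\xi.\label{a3}
\end{align}
\end{lemma}

\begin{proof}
Young's inequality gives $\xi^p-\eta^p\le\lambda\eta^p+\gamma\lambda^{1-p}(\xi-\eta)_+^p$ for $0<\lambda\le1$. Taking $\lambda=\min\{a,1\}\frac{A-B}{2A}$ and using $B^{-a}-A^{-a}\ge aA^{-1-a}(A-B)$, we get \eqref{a1}. The second bound in \eqref{a2} is obvious. The first follows by Young's inequality from
\[
B\xi^p-A\eta^p=A(\xi^p-\eta^p)-(A-B)\xi^p\le pA\xi^{p-1}|\xi-\eta|-(A-B)\xi^p.
\]
In the same way, \eqref{a3} follows from $A\xi^{bp}-B\eta^{bp}\ge(A-B)\xi^{bp}-\gamma A\xi^{b(p-1)}\xi^{b-1}|\xi-\eta|$.
\end{proof}

\subsection{Energy Estimates}

Our super-solutions may jump in time, so we first justify the chain rule.

\begin{lemma}\label{chain}
Let $u$ be a bounded super-solution. Let $g:\R\to[0,\infty)$ be Lipschitz and nonincreasing, and let $k$ be locally Lipschitz on an open interval $I\subset(0,T)$. Put $f(t,z):=g(z-k(t))$ and $F(t,z):=\int_0^zf(t,\xi)\,d(\xi^q)$. Then, for every nonnegative Lipschitz $\varphi$ with compact support in $\Omega\times I$,
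\[
-\iint\big(F(t,u)\varphi_t+F_t(t,u)\varphi\big)\,dx\,dt+\int\cE_t(u,f(t,u)\varphi)\,dt\ge0.
\]
\end{lemma}

\begin{proof}
Let $\psi:=f(t,u)\varphi$. By mollification, $\psi_h(t):=\frac1h\int_t^{t+h}\psi\,d\tau$ is admissible in \eqref{weak} for small $h>0$. Since $F$ is a concave function of $z^q$, the parabolic term satisfies
\begin{align*}
\iint\frac{u^q(t)-u^q(t-h)}{h}\,\psi(t)&\le\iint\frac{F(t,u(t))-F(t,u(t-h))}{h}\,\varphi(t)\\
&=\iint\frac{F(t,u(t))\varphi(t)-F(t+h,u(t))\varphi(t+h)}{h}.
\end{align*}
As $F$ depends on $t$ only through $k(t)$, and is continuously differentiable in $k$, the last integral tends to $-\iint(F\varphi_t+F_t\varphi)$. Finally, $\psi_h\to\psi$ in $L^p(I;W^{s,p}(\R^N))$.
\end{proof}

For levels $k>0$ we put $G(z,k):=\int_{\min\{z,k\}}^k(k-\xi)\,d(\xi^q)$. Note that $0\le G(z,k)\le k^q(k-z)_+$.

\begin{lemma}\label{en1}
There are $\eps_0,c_1,C_1>0$, depending only on the data, with the following property. Let $u$ be a bounded super-solution, $B_4\subset\Omega$ and $\cI(t):=\cI(0,1,t)$. Let $k$ be positive and locally Lipschitz on an open interval, with $0\le(k^q)'\le\eps_0\cI$. Let $\eta(x)\in[0,1]$ be Lipschitz with compact support in $B_4$. Then, with $f:=(k-u)_+$,
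\begin{multline}\label{E1}
\frac d{dt}\int G(u,k)\eta^p\,dx+(c_1\cI-C_1k^{p-1})\int f\eta^p\,dx\\
\le C_1\iint_{\{u<k\}\times\{u<k\}}\frac{\min\{k^p|\eta(x)-\eta(y)|^p,\ k^{p-1}f(x)\eta^p(x)\}}{|x-y|^{N+sp}}\,dx\,dy.
\end{multline}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{chain} with $g(z)=\max\{-z,0\}$, for which $F=\frac{k^{q+1}}{q+1}-G$. This gives
\[
\frac d{dt}\int G(u,k)\eta^p\,dx\le k'\int(k^q-u^q)_+\eta^p\,dx+\cE_t(u,f\eta^p).
\]
We split the pairs with $u(x)>u(y)$ in $\cE_t$. Those with $u(y)\ge k$ contribute nothing. Those with $u(x)<k$ contribute at most the right-hand side of \eqref{E1}, by \eqref{a2} with $A=f(y)$ and $B=f(x)$. Those with $u(y)<k\le u(x)$ contribute at most
\[
-K_1\int f(y)\eta^p(y)\int_{\R^N}\frac{(u(x)-k)_+^{p-1}}{|x-y|^{N+sp}}\,dx\,dy\le-(2c_1\cI-C_1k^{p-1})\int f\eta^p\,dy.
\]
Here we used $|x-y|\le4(1+|x|)$ and then $(u-k)_+^{p-1}\ge2^{1-p}u^{p-1}-k^{p-1}$. Finally, $k'(k^q-u^q)_+\le\max\{1,1/q\}(k^q)'f\le c_1\cI f$ if $\eps_0:=c_1\min\{1,q\}$.
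\end{proof}

For $0<a<\min\{q,p-1\}$ and a set $B$ define
\[
D_a(u;B):=\iint_{B\times B}\frac{|u(x)-u(y)|^p}{\max\{u(x),u(y)\}^{1+a}}\,\frac{dx\,dy}{|x-y|^{N+sp}}.
\]
Since $X^\lambda-Y^\lambda\le X^{\lambda-1}(X-Y)$ for $X>Y\ge0$ and $0<\lambda<1$, we have $[u^{(p-1-a)/p}]_B^p\le D_a(u;B)$. So, for a ball $B$, \eqref{sob} yields
\begin{equation}\label{sob2}
\Big(\int_Bu^{(p-1-a)\chi}\,dx\Big)^{1/\chi}\le C\Big(D_a(u;B)+\int_Bu^{p-1-a}\,dx\Big).
\end{equation}

\begin{lemma}\label{en2}
Let $u$ be a bounded super-solution, $0<a<\min\{q,p-1\}$ and $b\ge1$. Let $\zeta(x)\in[0,1]$ have compact support in $\Omega$ and Lipschitz constant at most $1/\ell$. Then
\begin{equation}\label{E2}
\frac d{dt}\int u^{q-a}\zeta^{bp}\,dx\ge c\,D_a(u;\{\zeta=1\})-\frac{\gamma}{\ell^{sp}}\int_{\{\zeta>0\}}u^{p-1-a}\zeta^{(b-1)p}\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Use Lemma~\ref{chain} with $k=0$ and $g(z)=(z_++\eps)^{-a}$. Then apply \eqref{a1} with $A=u(x)+\eps$, $B=u(y)+\eps$, $\xi=\zeta^b(x)$ and $\eta=\zeta^b(y)$. The error term vanishes unless $\zeta(x)>0$, and
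\[
\int_{\R^N}\frac{(\zeta^b(x)-\zeta^b(y))_+^p}{|x-y|^{N+sp}}\,dy\le b^p\zeta^{(b-1)p}(x)\int_{\R^N}\frac{\min\{1,|h|/\ell\}^p}{|h|^{N+sp}}\,dh=\frac{\gamma}{\ell^{sp}}\,\zeta^{(b-1)p}(x).
\]
As $\eps\to0$ we have $F(z)\to\frac q{q-a}z^{q-a}$, and \eqref{E2} follows by Fatou's lemma.
\end{proof}

\subsection{Truncations and Limits}

\begin{lemma}\label{stab}
The truncations $\min\{u,k\}$ of a bounded super-solution are bounded super-solutions. If $u_n\to u$ a.e.\ in $\R^N\times(0,T)$ and all truncations of every $u_n$ are bounded super-solutions, then so are all truncations of $u$.
\end{lemma}

\begin{proof}
For the first claim use Lemma~\ref{chain} with $f(z)=\min\{1,(k-z)_+/\eps\}$, so that $F(z)\to\min\{z,k\}^q$ as $\eps\to0$. For $A=u(x)>B=u(y)$, the integrand of $\cE_t(u,f(u)\varphi)$ is $K$ times
\[
(A-B)^{p-1}f(A)(\varphi(x)-\varphi(y))-(A-B)^{p-1}(f(B)-f(A))\varphi(y).
\]
The first term has an integrable majorant and the second is nonpositive, so Fatou's lemma applies. The pointwise limit is $(A-B)^{p-1}(\varphi(x)-\varphi(y))$ if $A<k$, and zero if $B\ge k$. If $B<k\le A$, it is $-(A-B)^{p-1}\varphi(y)\le(k-B)^{p-1}(\varphi(x)-\varphi(y))$. Hence the upper limit of the elliptic term is at most $\int\cE_t(\min\{u,k\},\varphi)\,dt$.

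For the second claim, \eqref{E2} shows that $\min\{u_n,k\}$ is bounded in $L^p_{loc}(0,T;W^{s,p}_{loc}(\Omega))$. The integrands in \eqref{weak} are therefore equi-integrable near the diagonal $x=y$, and dominated away from it. We conclude by Vitali's theorem.
\end{proof}

Thus the generalized super-solutions are exactly the a.e.\ limits of bounded super-solutions that are not infinite in an open set.

\subsection{Local Integrability}

\begin{lemma}\label{int}
Let $u$ be a generalized super-solution and $0<a<\min\{q,p-1\}$. Suppose that $u^{q-a}+u^{p-1-a}$ is integrable in an open cylinder $Q\subset\Omega_T$. Then, for every cylinder $B\times I\Subset Q$,
\[
\int_ID_a(u;B)\,dt<\infty,\qquad u\in L^{\sigma(a)}(B\times I),\qquad\sigma(a):=p-1-a+(q-a)\frac{sp}{N}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{E2} to $u_n:=\min\{u,n\}$, with $b=1$ and $\zeta=1$ in $B$. Integrate up to a time $t'$ later than $I$, and average over $t'$. This bounds $\esssup_I\int_Bu_n^{q-a}\,dx+\int_ID_a(u_n;B)\,dt$ independently of $n$. By H\"older's inequality,
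\[
\int_Bu_n^{\sigma(a)}\,dx\le\Big(\int_Bu_n^{(p-1-a)\chi}\,dx\Big)^{1/\chi}\Big(\int_Bu_n^{q-a}\,dx\Big)^{sp/N}.
\]
Now use \eqref{sob2}, integrate in time, and let $n\to\infty$.
\end{proof}

\subsection{The Weighted Inequality}
Given a nonempty compact set $S$, write $d(x):=\dist(x,S)$. For a finite nonnegative measure $\mu$ on $\R^N$, of total mass $\|\mu\|$, put
\[
P\mu(x):=\int_{\R^N}\frac{d\mu(y)}{(d(x)+|x-y|)^{N+sp}},\qquad x\notin S.
\]

\begin{lemma}\label{weight}
Let $m<1$ and $\cC(S)<\infty$. Then $|S|=0$. Moreover, for every $R>0$ there is $C$, independent of $\mu$, such that
\begin{equation}\label{W}
\int_{S_R}(P\mu)^m\,dx\le C\|\mu\|^m,\qquad\int_{S_R}d^{-\beta}\,dx<\infty,\qquad\lim_{\rho\to0}\ \sup_{\|\mu\|\le1}\int_{S_\rho}(P\mu)^m\,dx=0.
\end{equation}
\end{lemma}

\begin{proof}
If $|S|>0$ and $\mu$ is the normalized Lebesgue measure on $S$, the inner integral in \eqref{CS} is infinite at every density point of $S$. So $|S|=0$.

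Let $\pi:\R^N\to S$ be a Borel nearest point map. Then $|x-\pi(y)|\le|x-y|+d(y)\le2(d(x)+|x-y|)$. Applying \eqref{CS} to the image of $\mu$ under $\pi$ gives the first assertion for $R\le1$. Larger $R$ are covered because $P\mu\le\|\mu\|$ where $d\ge1$.

Next, let $U$ be a ball containing $S_R$, and let $\mu=(d+\eps)^{-\beta}\mathbf 1_U\,dy$ with $0<\eps<1$. For $x\in U$, integrating only over $U\cap B_{(d(x)+\eps)/2}(x)$ gives $P\mu(x)\ge C^{-1}(d(x)+\eps)^{-\beta-sp}$. Since $(\beta+sp)m=\beta$, the first assertion yields $\|\mu\|\le C\|\mu\|^m$, with $C$ independent of $\eps$. Letting $\eps\to0$ proves the second assertion.

If the third assertion failed, we could find $c_0>0$, disjoint sets $L_i=S_{\rho_i}\setminus S_{\rho_{i+1}}\subset S_1$, and measures $\mu_i$ with $\|\mu_i\|\le1$ and $\int_{L_i}(P\mu_i)^m\ge c_0$. For $\mu=\frac1n\sum_{i=1}^n\mu_i$ we would get $\int_{S_1}(P\mu)^m\ge c_0n^{1-m}$. For large $n$ this contradicts the first assertion.
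\end{proof}

\section{Proof of Proposition \ref{pr1}}\label{s3}

By \eqref{scale} we may take $x=0$ and $r=1$. The inequalities \eqref{hyp} are strict. Hence, after replacing $u$ by a high truncation, we may assume that $u$ is bounded and that, for some $t_1<t_2<t<t_3<T$,
\[
J<\int_{t_1}^{t_2}\cI\,d\tau,\qquad J^{m-1}(t_3-t_1)<\delta.
\]
It suffices to prove that $u^q\ge cJ$ a.e.\ in $B_1\times(t_2,t_3)$. Put
\[
H(\tau):=\min\Big\{J,\int_{t_1}^\tau\cI\,d\tau'\Big\},
\]
and let $t_*$ be the last time at which $H=J/2$. Then $H$ is Lipschitz, $0\le H'\le\cI$, and $H=J$ on $[t_2,t_3]$.

\subsection*{Step 1: an estimate in measure}
Use \eqref{E1} with $k^q=\eps_0H$ on the interval where $H>0$, and with a fixed $\eta$ equal to $1$ in $B_2$. It gives $\frac d{d\tau}\int G(u,k)\eta^p\,dx\le\gamma k^p$. Since $G\le k^{q+1}$ tends to zero at the left end of the interval, we get
\[
\int_{B_2}G(u,k)\,dx\le\gamma(t_3-t_1)J^{p/q}\le\gamma\delta J^{(q+1)/q}\qquad\text{for a.e. }\tau\in(t_*,t_3).
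\]
Put $k_*:=\frac12(\eps_0J/2)^{1/q}$. For $\tau>t_*$ we have $k\ge2k_*$, and so $G(u,k)\ge ck_*^{q+1}$ where $u<k_*$. Thus, for a constant $\gamma_0$ depending only on the data,
\begin{equation}\label{meas}
|B_2\cap\{u(\cdot,\tau)<k_*\}|\le\nu:=\gamma_0\delta\qquad\text{for a.e. }\tau\in(t_*,t_3).
\end{equation}
We require $\nu\le\min\{1,|B_2|/2\}$. Then, with $c_2$ depending only on the data,
\begin{equation}\label{Ilow}
\cI(\tau)\ge c_2k_*^{p-1}\qquad\text{for a.e. }\tau\in(t_*,t_3).
\end{equation}

\subsection*{Step 2: iteration with growing levels}
On $(t_*,t_3)$ we now redefine $k$ by $k^q:=\eps(H-J/2)$, with $\eps\le2^{-q}\eps_0$ to be chosen. Then $0<k\le2(\eps/\eps_0)^{1/q}k_*\le k_*$. For $j\ge0$ set
\[
k_j:=\tfrac12(1+2^{-j})k,\qquad B^j:=B_{1+2^{-j}},\qquad A_j(\tau):=B^j\cap\{u(\cdot,\tau)<k_j(\tau)\},\qquad Y_j:=\esssup_{t_*<\tau<t_3}|A_j(\tau)|.
\]
Let $\eta_j$ equal $1$ in $B^{j+1}$, vanish outside $B_{1+3\cdot2^{-j-2}}$, and have Lipschitz constant $2^{j+2}$. Write $f_j:=(k_j-u)_+$ and $E_j:=\int G(u,k_j)\eta_j^p\,dx$. With
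\[
\alpha:=\min\Big\{1,\frac{p(1-s)}N\Big\},\qquad M:=\max\big\{2^{N+sp+1},\ 2^{(p+2)/\alpha}\big\},
\]
we prove by induction that $Y_j\le\nu M^{-j}$. For $j=0$ this follows from \eqref{meas}. Assume it for all indices up to $j$, and apply \eqref{E1} with $k_j$ and $\eta_j$. Only points $x$ with $\eta_j(x)>0$ contribute to its right-hand side.

For $y\in B^j$ we use the first entry of the minimum. Both $x$ and $y$ lie in $A_j$, so these pairs contribute at most
\[
\gamma2^{jp}k^p\iint_{A_j\times A_j}|x-y|^{p(1-s)-N}\,dx\,dy\le\gamma2^{jp}k^pY_j^{1+\alpha}.
\]
For $y\notin B^j$ we use the second entry. If $y\in B^i\setminus B^{i+1}$ with $i<j$ and $u(y)<k_j$, then $y\in A_i$ and $|x-y|\ge2^{-i-3}$. If $y\notin B_2$, then $|x-y|\ge\frac14$. By the induction hypothesis, these pairs contribute at most
\[
\gamma\Big(1+\sum_{i<j}2^{i(N+sp)}Y_i\Big)k^{p-1}\int f_j\eta_j^p\,dx\le C_2k^{p-1}\int f_j\eta_j^p\,dx,
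\]
where $C_2$ depends only on the data. In view of \eqref{Ilow}, we can fix $\eps$, depending only on the data, so that $c_1\cI\ge(C_1+C_2+1)k^{p-1}$. Since $E_j\le k^q\int f_j\eta_j^p\,dx$, inequality \eqref{E1} becomes
\[
E_j'\le k^{p-1-q}\big(\gamma2^{jp}Y_j^{1+\alpha}k^{q+1}-E_j\big).
\]
Recall that $k$ is nondecreasing. Using the integrating factor $\exp\int k^{p-1-q}$, we obtain for a.e.\ $t_*<\tau'<\tau<t_3$
\[
E_j(\tau)\le E_j(\tau')+\gamma2^{jp}Y_j^{1+\alpha}k^{q+1}(\tau).
\]
Here $E_j(\tau')\le|B_2|k^{q+1}(\tau')\to0$ as $\tau'\downarrow t_*$. On $A_{j+1}$ we have $G(u,k_j)\ge G(k_{j+1},k_j)\ge c4^{-j}k^{q+1}$. Therefore
\[
Y_{j+1}\le\gamma2^{j(p+2)}Y_j^{1+\alpha}\le\gamma\nu^{1+\alpha}M^{-j}\le\nu M^{-j-1},
\]
provided that $\gamma\nu^\alpha M\le1$. This fixes $\delta$ and closes the induction.

Hence $Y_j\to0$, and $u\ge k/2$ a.e.\ in $B_1\times(t_*,t_3)$. Since $k^q=\eps J/2$ on $(t_2,t_3)$, the proposition is proved. \qed

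\section{Proof of Proposition \ref{pr2}}\label{s4}

By \eqref{scale} we may take $x_0=0$ and $r=\tau=z=1$. Put
\[
a:=q(1-\theta),\qquad\vartheta:=\theta+m-1=\frac{p-1-a}{q},\qquad b:=\frac1{1-m}.
\]
The assumption on $\theta$ means that $\vartheta\chi>\theta$. In particular $\vartheta>0$, and so $0<a<\min\{q,p-1\}$. For $j\ge1$, and with $k\ge1$ to be chosen, set
\[
k_j:=2^{j-1}k,\qquad w_j:=\min\{u^q,k_j\},\qquad B^j:=B_{1+1/j},\qquad\tau_j:=\tfrac12j^{-2-2sp}.
\]
Let $\zeta_j$ equal $1$ in $B^{j+1}$, vanish outside $B^j$, and have Lipschitz constant $j(j+1)$. Define
\[
Z_j(t):=1+\int w_j^\theta\zeta_j^{bp}\,dx,\qquad\mu_j(t):=|B^{j+1}\cap\{u^q(\cdot,t)>k_j\}|.
\]
Since $\vartheta\le m\theta$ and $b-1=mb$, we have
\[
w_j^\vartheta\zeta_j^{(b-1)p}\le(w_j^\theta\zeta_j^{bp})^{\vartheta/\theta}\le1+w_j^\theta\zeta_j^{bp}.
\]
Apply \eqref{E2} and \eqref{sob2} to the bounded super-solution $w_j^{1/q}$. This gives
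\[
Z_j'\ge ck_j^\vartheta\mu_j^{1/\chi}-\Lambda_jZ_j,\qquad\Lambda_j:=\gamma j^{2sp}.
\]
Hence, for $t''<t'''$ outside a null set,
\begin{equation}\label{back}
Z_j(t'')+ck_j^\vartheta\int_{t''}^{t'''}\mu_j^{1/\chi}\,dt\le e^{\Lambda_j(t'''-t'')}Z_j(t''').
\end{equation}
Similarly, fix a cutoff function $\zeta$ equal to $1$ in $B_{1/2}$ and vanishing outside $B_1$, and put $\widetilde Z_j:=1+\int w_j^\theta\zeta^{bp}\,dx\le Z_j$. Then
\begin{equation}\label{back2}
\widetilde Z_j(t'')\le e^{\Lambda(t'''-t'')}\widetilde Z_j(t'''),
\end{equation}
with $\Lambda$ independent of $j$ and $k$. All times below are taken outside the union of these null sets. Note that $\sum\tau_j<1$ and that $\Pi:=\exp\sum\Lambda_j\tau_j$ is finite.

We claim that $k$ can be chosen, in terms of the data and $\theta$, so that
\begin{equation}\label{claim}
Z_1(t')\le2\quad\Longrightarrow\quad\int_{B_{1/2}}u^{q\theta}(x,t)\,dx\le3\Pi e^{4\Lambda}\qquad\text{whenever }1<t'-t<4.
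\end{equation}
Start with $t_1:=t'$. Given $t_j$, inequality \eqref{back} provides $t_{j+1}\in(t_j-\tau_j,t_j)$ with
\[
k_j^\vartheta\mu_j(t_{j+1})^{1/\chi}\le\gamma\tau_j^{-1}Z_j(t_j).
\]
Since $\zeta_{j+1}$ vanishes outside $B^{j+1}$, where $\zeta_j=1$, we have $Z_{j+1}\le Z_j+k_{j+1}^\theta\mu_j$. Thus the numbers $z_j:=Z_j(t_j)$ satisfy
\[
z_{j+1}\le e^{\Lambda_j\tau_j}z_j+\gamma k_j^{\theta-\vartheta\chi}\tau_j^{-\chi}z_j^\chi.
\]
The factors $k_j^{\theta-\vartheta\chi}$ decay geometrically, while $\tau_j^{-\chi}$ grows polynomially. So we can fix $k$ with
\[
\gamma(3\Pi)^\chi\sum_{j\ge1}k_j^{\theta-\vartheta\chi}\tau_j^{-\chi}\le1.
\]
If $z_1\le2$, induction now gives $z_j\le\Pi(2+1)=3\Pi$ for all $j$. As $t<t'-1<t_j$, inequality \eqref{back2} yields $\widetilde Z_j(t)\le3\Pi e^{4\Lambda}$. Letting $j\to\infty$ proves \eqref{claim}.

Finally, $w_1^\theta\le k^{\theta-m}u^{p-1}$. Hence $Z_1(t')\le2$ whenever $\int_{B_2}u^{p-1}(x,t')\,dx\le k^{m-\theta}$, and the proposition is the contrapositive of \eqref{claim}. \qed

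\section{Proof of Theorem \ref{th1}}\label{s5}

Let $\cT$ be the set of $t_0\in(0,T)$ such that $\cI(x,r,\cdot)$ is integrable in no neighborhood of $t_0$. This set is relatively closed, and it does not depend on $x$ and $r$.

\subsection{Singular times}
Let $m\le1$ and suppose that $t_0\in\cT$. Fix a ball $B_{5r}(x_0)\subset\Omega$. Take $x\in B_r(x_0)$ and $t_1<t_0<t$ with $t-t_1<\delta r^{sp}$. Then every $J\ge1$ satisfies \eqref{hyp}, so $u_*=\infty$ in an open set, which is excluded. Thus
\begin{equation}\label{tail}
\cT=\emptyset\quad\text{and}\quad u^{p-1}\in L^1_{loc}(\Omega_T)\qquad\text{if }m\le1.
\end{equation}
This proves (c) for $m=1$.

Let $m>1$, $t_0\in\cT$, $x\in\Omega$ and $r:=\frac14\dist(x,\partial\Omega)$. For $t_1<t_0<t$, every $J<(\delta r^{sp}/(t-t_1))^{1/(m-1)}$ satisfies \eqref{hyp}. Letting $t_1\uparrow t_0$ gives \eqref{slow}. Hence $u^{p-1-q}$, and a fortiori $u^{p-1}$, is not integrable near any point of $\Omega\times\cT$. Near all other points $u^{p-1}$ is integrable, by the definition of $\cT$. If $\cT$ contained an interval $I$, then \eqref{slow} would give $u_*=\infty$ in $\Omega\times I$. This proves (b).

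\subsection{Standing singularities}
Let $m_c<m<1$ and $(x_0,t_0)\in\Sigma(u)$. Since $\sigma(0)>q$, we can fix $\theta$ as in Proposition~\ref{pr2} so close to $1$ that $\sigma(a)>q$ for $a=q(1-\theta)$. By Lemma~\ref{int} and $p-1<q$, the function $u^{q\theta}=u^{q-a}$ is integrable in no neighborhood of $(x_0,t_0)$.

Let $B_{5r}(x_0)\subset\Omega$ and $\tau>0$. The hypothesis of Proposition~\ref{pr2} then holds for a set of times $t\in(t_0-\tau,t_0+\tau)$ of positive measure. So its conclusion holds for a.e.\ $t'\in(t_0+2\tau,t_0+3\tau)$ with $t'<T$. Letting $\tau$ run over the positive rationals, we find that
\[
\fint_{B_{2r}(x_0)}u^{p-1}(y,t')\,dy\ge c\Big(\frac{t'-t_0}{r^{sp}}\Big)^{\frac m{1-m}}\qquad\text{for a.e. }t'\in(t_0,T).
\]
Fix $t\in(t_0,T)$ and $x$ with $|x-x_0|\le r$. Put $z:=((t-t_0)/r^{sp})^{1/(1-m)}$ and $t_1:=t-\eps(t-t_0)$, where $0<\eps\le\frac12$. The last inequality gives
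\[
\int_{t_1}^t\cI(x,r,t')\,dt'>J:=c\eps z,\qquad\text{while}\qquad J^{m-1}(t-t_1)=c^{m-1}\eps^mr^{sp}.
\]
So \eqref{hyp} holds for small $\eps$ depending only on the data, and \eqref{fast} follows. In particular, for $x$ near $x_0$ and $t>t_0$,
\[
u_*^q(x,t)\ge c\,(t-t_0)^{\frac1{1-m}}|x-x_0|^{-\frac{sp}{1-m}},\qquad u_*^{p-1}(x,t)\ge c\,(t-t_0)^{\frac m{1-m}}|x-x_0|^{-\beta}.
\]
Since $m>m_c$, we have $\frac{sp}{1-m}>N$. The first bound thus shows that $(x_0,t)\in\Sigma(u)$ for all $t>t_0$, so the slices are nondecreasing. The second bound and \eqref{tail} force $\beta<N$, that is, $m<m_1$. This completes the proof of (c).

\subsection{Necessity of the condition $\cC(S)<\infty$}
Let $m_c<m<m_1$, and let $S\subset\Sigma(u)_{t_0}$ be compact and nonempty. Letting $r\to0$ in \eqref{fast} gives $u_*=\infty$ on $S\times(t_0,T)$. Hence $|S|=0$, by \eqref{tail}. Fix $0<R\le\min\{1,\frac15\dist(S,\partial\Omega)\}$ and put $U:=S_R\setminus S$. We claim that
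\begin{equation}\label{volt}
u_*^q(x,t)\ge c\int_{t_0}^t\cI(x,d(x),\tau)\,d\tau,\qquad x\in U,\quad t_0<t<T.
\end{equation}
Indeed, let $J_0$ be the integral, which is finite by \eqref{tail}, and let $z:=((t-t_0)/d(x)^{sp})^{1/(1-m)}$. If $J_0>2\delta^{-1/(1-m)}z$, we apply Proposition~\ref{pr1} with $r=d(x)$ and $J=J_0/2$. Otherwise \eqref{fast} gives $u_*^q(x,t)\ge cz$, which again implies \eqref{volt}.

Fix $t_1\in(t_0,T)$ and define
\[
W(x):=\inf_{t_0<t<t_1}(t-t_0)^{-\frac1{1-m}}u_*^q(x,t),\qquad\nu:=W^m\mathbf 1_U\,dx.
\]
The function $W$ is Borel, because $u_*$ is lower semicontinuous, and it is positive in $U$ by \eqref{fast}. Moreover,
\[
u^{p-1}(y,\tau)\ge(\tau-t_0)^{\frac m{1-m}}W^m(y)\qquad\text{a.e. in }U\times(t_0,t_1).
\]
So $\|\nu\|<\infty$ by \eqref{tail}. Inserting this bound in \eqref{volt} and integrating in $\tau$, we get
\begin{equation}\label{subl}
W\ge c\,P\nu\qquad\text{in }U.
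\end{equation}

We finish with the maximal function argument of \cite{CaoV}. Let $\mu$ be a probability measure on $S$, and put $\mathcal M(x):=\sup_{\rho>0}\mu(B_\rho(x))/\nu(B_\rho(x))$ for $x\in U$. Since
\[
P\mu(x)=(N+sp)\int_0^\infty\frac{\mu(B_\rho(x))}{(d(x)+\rho)^{N+sp+1}}\,d\rho,
\]
and likewise for $\nu$, we have $P\mu\le\mathcal M\,P\nu$. The Besicovitch covering theorem gives $\nu(\{\mathcal M>\lambda\})\le\gamma/\lambda$ for all $\lambda>0$; see \cite[Theorem 2.19]{Mat}. By \eqref{subl} and $m<1$,
\[
\int_U(P\mu)^m\,dx\le\gamma\int\mathcal M^m\,d\nu\le\gamma\int_0^\infty\lambda^{m-1}\min\{\|\nu\|,\lambda^{-1}\}\,d\lambda\le\gamma\|\nu\|^{1-m}.
\]
For $y\in S$ we have $|x-y|\ge d(x)$. So the inner integral in \eqref{CS} is at most $2^{N+sp}P\mu(x)$ in $U$, and at most $R^{-N-sp}$ outside $S_R$. Hence $\cC(S)<\infty$, and (d) is proved.

\subsection{Regular points}
Let $(x_0,t_0)\notin\Sigma(u)$. By (b) and \eqref{tail}, $t_0\notin\cT$. Choose a cylinder $B\times I$ around $(x_0,t_0)$ such that $\overline I\subset(0,T)\setminus\cT$ and $u^{\max\{q,p-1\}}$ is integrable in a larger cylinder. Lemma~\ref{int} applies for all small $a$, and gives $u\in L^\sigma(B\times I)$ for every $\sigma<\sigma(0)=p-1+spq/N$.

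Take $a$ so small that $(1+a)(p-1)<\sigma(0)$. By H\"older's inequality,
\[
\int_I\iint_{B\times B}\frac{|u(x,t)-u(y,t)|^{p-1}}{|x-y|^{N+sp-1}}\,dx\,dy\,dt\le C\Big(\int_ID_a(u;B)\,dt\Big)^{\frac{p-1}p}\Big(\iint_{B\times I}u^{(1+a)(p-1)}\,dx\,dt\Big)^{\frac1p}<\infty.
\]
Since $\cI(x_0,1,\cdot)\in L^1(I)$ as well, the integrals in \eqref{weak} converge absolutely for $\varphi\in C_0^\infty(B\times I)$. Truncation does not increase $|u(x,t)-u(y,t)|$, so \eqref{weak} passes from $\min\{u,k\}$ to $u$ by dominated convergence. Thus $(u^q)_t+\cL u$ is a nonnegative distribution in $B\times I$, and hence a Radon measure.

Finally, for $0\le\eta\in C_0^\infty(B)$ we have $\frac d{dt}\int u^q\eta\,dx\ge-\cE_t(u,\eta)\in L^1(I)$. So $\int u^q\eta\,dx$ is essentially bounded on compact subintervals of $I$. Shrinking the cylinder gives (a). \qed

\section{Proof of Theorem \ref{th2}}\label{s6}

In this section $U$ is a fixed ball containing $\{x:\dist(x,\Omega)\le1\}$.

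\subsection{The case $m>1$}
Let $g(t):=t-\sup\big(\{0\}\cup(\cT\cap(0,t])\big)$ and $g_n:=\max\{g,1/n\}$. For $\Gamma>0$ put
\[
u_n(x,t):=\phi_n(t)\mathbf 1_U(x),\qquad\phi_n:=\Gamma g_n^{-1/(p-1-q)}.
\]
We have $g_n(t+h)\le g_n(t)+h$ for $h>0$. By the convexity of $z\mapsto z^{-1/(m-1)}$, this gives
\[
(\phi_n^q)'\ge-\frac{\Gamma^q}{m-1}\,g_n^{-\frac m{m-1}}=-\frac{\Gamma^{q+1-p}}{m-1}\,\phi_n^{p-1}.
\]
In $\Omega$ we have $\cL u_n=\phi_n^{p-1}\int_{\R^N\setminus U}K\,dy\ge c_U\phi_n^{p-1}$, with $c_U>0$. So, for large $\Gamma$ independent of $n$, each $u_n$ is a bounded super-solution. The increasing limit $u$ is locally bounded in the dense open set $\Omega_T\setminus(\Omega\times\cT)$. By Lemma~\ref{stab} it is a generalized super-solution. Since $g(t)\le t-t_0$ for $t>t_0\in\cT$, we have $\Sigma(u)=\Omega\times\cT$. This proves (a).

\subsection{An elliptic problem}
From now on $m_c<m<m_1$ and $K=K(x,y)$. Put $\kappa:=\frac1{q+1-p}$, so that $q\kappa=\frac1{1-m}$ and $(p-1)sp\kappa=\beta$. Formally,
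\begin{equation}\label{sep}
u=t^\kappa V(x)\qquad\Longrightarrow\qquad(u^q)_t+\cL u=t^{\kappa(p-1)}\big(\cL V+q\kappa V^q\big).
\end{equation}
Let $S\subset\Omega$ be compact and nonempty, and let $0<\eps<\frac12$. Let $V_\eps$ be the unique minimizer of the strictly convex functional
\[
\frac1p\,\cE(V,V)+\frac{q\kappa}{q+1}\int|V|^{q+1}\,dx
\]
among all $V\in W^{s,p}(\R^N)\cap L^{q+1}(\R^N)$ with $V=0$ outside $U$ and $V\ge\eps^{-sp\kappa}$ in $S_\eps$. Truncation shows that $0\le V_\eps\le\eps^{-sp\kappa}$. For every bounded nonnegative $\varphi\in W^{s,p}(\R^N)$ vanishing outside $U$,
\begin{equation}\label{EL}
\cE(V_\eps,\varphi)+q\kappa\int V_\eps^q\varphi\,dx\ge0,\qquad\text{with equality if }\varphi=0\text{ in }S_\eps.
\end{equation}
By \eqref{sep}, $t^\kappa V_\eps$ is a bounded super-solution on any finite time interval. Furthermore, $V_\eps$ is nondecreasing with respect to $S$. Indeed, let $V_\eps$ and $V_\eps'$ correspond to $S\subset S'$. Their minimum is admissible for $S$ and their maximum for $S'$. Replacing the pair by its minimum and maximum does not increase the sum of the energies, so $V_\eps\le V'_\eps$ by uniqueness.

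\begin{lemma}\label{ell}
Let $\cC(S)<\infty$. Every sequence $\eps\to0$ has a subsequence along which $V_\eps$ converges a.e.\ to a function $V$ with the following properties. First, $V^{p-1}\in L^1(\R^N)$. Second, $V\in W^{s,p}_{loc}(\Omega\setminus S)\cap L^\infty_{loc}(\Omega\setminus S)$ is a weak solution of $\cL V+q\kappa V^q=0$ in $\Omega\setminus S$. Third, $V^q$ is integrable in no neighborhood of any point of $S$.
\end{lemma}

\begin{proof}
\emph{Step 1: a local upper bound.} Put $\nu_\eps:=V_\eps^{p-1}dx$. Let $x_0\in\R^N$ satisfy $d(x_0)\ge2\eps$, and let $r:=d(x_0)/4$ and $B:=B_r(x_0)$. Let $\zeta$ equal $1$ in $B$, vanish outside $B_{2r}(x_0)$, and have Lipschitz constant $1/r$. Then $\zeta=0$ in $S_\eps$, so equality holds in \eqref{EL} for $\varphi=V_\eps\zeta^{bp}$, where $b$ is large.

Consider pairs with $V_\eps(x)>V_\eps(y)$. If $\zeta(y)\le2\zeta(x)$, we use \eqref{a3}. If $\zeta(y)>2\zeta(x)$, then $y\in B_{2r}(x_0)$ and $|x-y|\ge r\zeta(y)/2$, whence $r+|x-x_0|\le7|x-y|/\zeta(y)$. For such pairs the integrand of $\cE(V_\eps,\varphi)$ is at least
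\[
-\gamma\,\frac{V_\eps^{p-1}(x)}{(r+|x-x_0|)^{N+sp}}\,V_\eps(y)\,\zeta^{bp-N-sp}(y).
\]
Consequently,
\[
[V_\eps]_B^p+\int V_\eps^{q+1}\zeta^{bp}\,dx\le\frac\gamma{r^{sp}}\int V_\eps^p\zeta^{(b-1)p}\,dx+\gamma P\nu_\eps(x_0)\int V_\eps\zeta^{bp-N-sp}\,dx.
\]
As $q+1>p$, we can fix $b$ with $(b-1)p\ge\frac{bp^2}{q+1}$ and $bp-N-sp\ge\frac{bp}{q+1}$. Young's inequality then yields
\begin{equation}\label{KO}
r^{-N}[V_\eps]_B^p+\fint_BV_\eps^{q+1}\,dx\le\gamma\big(d(x_0)^{-\beta}+P\nu_\eps(x_0)^m\big)^{\frac{q+1}{p-1}}.
\end{equation}
In particular,
\begin{equation}\label{KO2}
\fint_{B_{d(x_0)/4}(x_0)}V_\eps^{p-1}\,dx\le\gamma\big(d(x_0)^{-\beta}+P\nu_\eps(x_0)^m\big).
\end{equation}
This also holds when $0<d(x_0)<2\eps$, because $V_\eps^{p-1}\le\eps^{-\beta}$.

\emph{Step 2: compactness.} If $y\notin S$ and $|x_0-y|<d(y)/5$, then $\frac45d(y)<d(x_0)<\frac65d(y)$ and $y\in B_{d(x_0)/4}(x_0)$. We integrate \eqref{KO2} in $x_0$, and use Fubini's theorem and $|S|=0$. This gives
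\begin{equation}\label{glob}
\int_{S_R}V_\eps^{p-1}\,dx\le\gamma\int_{S_{2R}}\big(d^{-\beta}+(P\nu_\eps)^m\big)\,dx\qquad\text{for every }R>0.
\end{equation}
For $R=\operatorname{diam}U$, Lemma~\ref{weight} gives $\|\nu_\eps\|\le C+C\|\nu_\eps\|^m$. So $\|\nu_\eps\|$ is bounded uniformly in $\eps$. By the same lemma, the right-hand side of \eqref{glob} then tends to zero as $R\to0$, uniformly in $\eps$.

By \eqref{KO}, $V_\eps$ is bounded in $W^{s,p}\cap L^{q+1}$ on every small ball away from $S$, once $\eps$ is small. Hence a subsequence converges a.e.\ to some $V$. By Vitali's theorem,
\begin{equation}\label{L1}
V_\eps^{p-1}\to V^{p-1}\ \text{ in }L^1(\R^N),\qquad V_\eps^q\to V^q\ \text{ in }L^1_{loc}(\R^N\setminus S).
\end{equation}
Together with the $W^{s,p}$ bound, this allows us to pass to the limit in \eqref{EL} for $\varphi\in C_0^\infty(\Omega\setminus S)$. So $V$ solves the equation in $\Omega\setminus S$.

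By \cite[Theorem 1.1]{DKP}, a nonnegative $v\in W^{s,p}(\R^N)$ with $\cL v\le0$ weakly in $B_r(x_0)$ satisfies
\[
\esssup_{B_{r/2}(x_0)}v\le\gamma\Big(\fint_{B_r(x_0)}v^p\,dx\Big)^{\frac1p}+\gamma\Big(r^{sp}\int_{\R^N\setminus B_{r/2}(x_0)}\frac{v^{p-1}(y)}{|y-x_0|^{N+sp}}\,dy\Big)^{\frac1{p-1}}.
\]
Applying this to $V_\eps$ shows that $V\in L^\infty_{loc}(\Omega\setminus S)$.

\emph{Step 3: the singularity survives in the limit.} Let $x_0\in S$ and $B_{3r}(x_0)\subset\Omega$, and fix $\theta$ as in Proposition~\ref{pr2}. Since $V_\eps^q=\eps^{-sp/(1-m)}$ in $B_\eps(x_0)$,
\[
\int_{B_{r/2}(x_0)}V_\eps^{q\theta}\,dx\ge c\,\eps^{N-\frac{\theta sp}{1-m}}\to\infty\qquad\text{as }\eps\to0.
\]
Apply Proposition~\ref{pr2} to $t^\kappa V_\eps$ in $\Omega\times(0,4)$, with $\tau=1$, $t\in(1,2)$ and $t'\in(3,4)$. For small $\eps$ it gives $\fint_{B_{2r}(x_0)}V_\eps^{p-1}\,dx\ge cr^{-\beta}$. By \eqref{L1} the same bound holds for $V$. Jensen's inequality now gives
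\[
\int_{B_{2r}(x_0)}V^q\,dx\ge c\,r^{N-\frac{sp}{1-m}}.
\]
The right-hand side tends to infinity as $r\to0$, so $V^q$ is not integrable near $x_0$.
\end{proof}

\subsection{The case $m_c<m<m_1$}
The necessity in (b) is contained in Theorem~\ref{th1}(d).

For the sufficiency, first let $E=S\times[t_0,T)$ with $S\ne\emptyset$. The function $u=(t-t_0)_+^\kappa V$ is the a.e.\ limit of the bounded super-solutions $(t-t_0)_+^\kappa V_\eps$. By Lemma~\ref{stab} it is a generalized super-solution. By Lemma~\ref{ell} and \eqref{sep}, it is a locally bounded weak solution in $\Omega_T\setminus E$, and $\Sigma(u)=E$.

For general $E$, enumerate the rational numbers in $(0,T)$ as $\tau_1,\tau_2,\dots$. Let $V_\eps^{(i)}$ be the minimizer associated with $S=E_{\tau_i}$, or zero if this slice is empty. Along a diagonal subsequence, $V_\eps^{(i)}\to V^{(i)}$ as in Lemma~\ref{ell} for all $i$. Both $V_\eps^{(i)}$ and $V^{(i)}$ are nondecreasing with respect to $\tau_i$. Define
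\[
u_{n,\eps}(x,t):=t^\kappa\max\big\{V_\eps^{(i)}(x):\ i\le n,\ \tau_i<t\big\},
\]
where the maximum over the empty set is zero. On each of finitely many time intervals this function is zero or equals some $t^\kappa V_\eps^{(i)}$, and between these intervals it jumps upwards. It is therefore a bounded super-solution. Letting $\eps\to0$ and then $n\to\infty$, we see from Lemma~\ref{stab} that the truncations of $u:=t^\kappa\sup_{\tau_i<t}V^{(i)}$ are bounded super-solutions. Moreover,
\[
V^{(i)}\le t^{-\kappa}u(\cdot,t)\le V^{(j)}\qquad\text{whenever }\tau_i<t<\tau_j.
\]
In particular $u$ is finite a.e., so it is a generalized super-solution.

If $(x,t)\in E$, then $x\in E_{\tau_i}$ for all $\tau_i>t$, and the lower bound shows that $(x,t)\in\Sigma(u)$. If $(x,t)\notin E$, then $x\notin E_{\tau_j}$ for some $\tau_j>t$, because $E$ is relatively closed. The upper bound then shows that $u$ is bounded near $(x,t)$. Hence $\Sigma(u)=E$. \qed

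\section{Proof of Corollary \ref{cor}}\label{s7}

We may assume that $S\ne\emptyset$. For a probability measure $\mu$ on $S$ write $\Phi_\mu(x):=\int_S|x-y|^{-N-sp}\,d\mu(y)$.

Suppose that the first integral in \eqref{mink} is finite. Then $|S|=0$. On $L_j:=S_{2^{-j}}\setminus S_{2^{-j-1}}$ Fubini's theorem gives $\int_{L_j}\Phi_\mu\,dx\le\gamma2^{jsp}$. By H\"older's inequality,
\[
\int_{L_j}\Phi_\mu^m\,dx\le\gamma|S_{2^{-j}}|^{1-m}2^{jspm}=\gamma A(2^{-j})^{1-m}.
\]
Since $A(2^{-j})\le2^\beta A(r)$ for $2^{-j}\le r\le2^{1-j}$, these bounds are summable over $j\ge0$. So $\cC(S)<\infty$.

The second implication follows from Lemma~\ref{weight}, because $\int_0^1A(r)\frac{dr}r\le\frac1\beta\int_{S_1}d^{-\beta}\,dx$.

Finally, let $\cC(S)<\infty$, so that $|S|=0$, and let $\mu$ be as in the last assertion of the corollary. Put $h(r):=r^{-sp}/|S_r|$. If $0<d(x)<\rho<r<1$, the ball $B_{2\rho}(x)$ contains a ball of radius $\rho$ centered in $S$. Hence
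\[
C\,\Phi_\mu(x)\ge h(\rho)\ge(r/\rho)^{sp}h(r),
\]
with $C$ independent of $x$, $\rho$ and $r$. Letting $\rho\downarrow d(x)$ and using $A(r)^{1-m}=|S_r|\,h(r)^m$, we obtain
\[
\int_0^1A(r)^{1-m}\frac{dr}r=\int_{S_1}\int_{d(x)}^1h(r)^m\,\frac{dr}r\,dx\le C\int_{S_1}\Phi_\mu^m\,dx\le C\,\cC(S)<\infty.
\]
This proves the corollary. \qed

\end{document}
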